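\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\tv}[1]{\tilde{\mathbf{#1}}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{center}
{\Large Interacting anyons beyond the Darwin approximation}\\[.6cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We eliminate the 2+1-dimensional Maxwell field from a system of $N$ extended charged anyons, to first order in $e^2/mc^2$ and to all orders in velocity and spin, with a proven error bound. The result is a closed-form Hamiltonian together with a memory force, which drops out precisely when all charge-to-mass ratios agree. The induced Chern-Simons coupling of two identical anyons is $(e^2s/mc^2)\,[\,g-2+1/\gamma+1/(\gamma+1)\,]$. It changes sign with energy if and only if $1/2<g<2$.
\end{abstract}

The purpose of this letter is to derive the dynamics of charged anyons from Maxwell's equations without assuming that the anyons are slow. We treat them as classical spinning particles \cite{JN,CNP,G} of fixed finite size, with arbitrary masses, spins, charges and magnetic moments. We first bound the exact solution of the coupled particle and field equations. We then expand the retarded field around that of uniformly moving particles and pass to canonical variables. This yields the Hamiltonian (\ref{H}) and the equation of motion (\ref{main}), whose error is of second order in $e^2/mc^2$ up to a logarithm. One estimate covers both slow, strongly deflected anyons and relativistic, weakly deflected ones.

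Our starting point is the observation of Banerjee and Ghosh \cite{BG}, developed in \cite{G2}, that the noncommuting coordinates of two anyons turn their Coulomb interaction into a Chern-Simons potential. They worked to $O(v^2)$ and $O(1/m^2)$ and found a correction that might reverse the sign of this potential. They asked for its physical effect, for the corresponding Lagrangian, for the canonical structure of the interacting system and for the dipole-dipole term. We answer these questions to first order in $e^2/mc^2$. Their mechanism is confirmed, but their Hamiltonian has to be changed already at low velocity. It was built on retarded potentials of the form $h(t-R/c)\ln R$, and for $R>0$ the wave operator maps this function to $\dot h\,(2+\ln R)/cR$ rather than to zero. The true Green function has a tail inside the light cone.

Several other works are close to ours. Kunze and Spohn \cite{KS} proved the Darwin approximation, and its first radiative correction, for slow spinless charges in 3+1 dimensions. We borrow their model of rigid charges, though we do not let the size shrink relative to the separation as they do. Their proof uses Huygens' principle, which fails in the plane. The logarithmic memory of a single planar charge is known \cite{HTF}, and the spinless planar Darwin interaction is used in plasma physics \cite{SLG}. Hamiltonians linear in the coupling and exact in the velocities have been obtained formally in 3+1 dimensions, for electrodynamics \cite{Ker} and for gravity with and without spin \cite{PM}. That a planar magnetic moment acts as a flux tube is also well known \cite{AC}. What is new here, to our knowledge, is the all-velocity anyon Hamiltonian, the energy dependence of its Chern-Simons coupling, and the error bound, which we have not seen in 2+1 dimensions even for slow spinless charges.

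We begin with the model. For a plane vector write $\tv v=(v_y,-v_x)$. A free anyon of mass $m>0$ and spin $s$ has canonical variables $\vv q,\vv p$, energy $m\gamma c^2$, velocity $\vv u$ and position $\vv x$, where
\begin{equation}
\gamma=\sqrt{1+\frac{p^2}{m^2c^2}},\qquad \vv u=\frac{\vv p}{m\gamma},\qquad
\vv x=\vv q-\sigma\tv p,\qquad \sigma=\frac{s}{m^2c^2(\gamma+1)} .
\label{free}
\end{equation}
This is the equal-time form of the representation used in \cite{CNP}. All brackets below are the free ones,
\begin{equation}
\{x^i,p^j\}=\delta^{ij},\quad \{p^i,p^j\}=0,\quad \{x^i,x^j\}=\Theta\,\epsilon^{ij},\qquad
\Theta=2\sigma+p\frac{d\sigma}{dp}=\frac{s}{m^2c^2\gamma}.
\label{br}
\end{equation}
The charge $e$ and the magnetic moment $\mu=ges/2m$ are spread with a smooth, radial, compactly supported form factor $\varphi$ of unit integral. A bar denotes convolution with $\varphi$, evaluated at $\vv x$. Each anyon has the Lagrangian
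\begin{equation}
L=\vv p\cdot\dot{\vv q}-m\gamma c^2+e(\dot{\vv x}\cdot\bar{\vv A}-\bar\phi)+\mu\mathcal B,\qquad
\mathcal B=\bar B+\tv u\cdot\bar{\vv E}/c^2 .
\label{L}
\end{equation}
For a point particle $\gamma\mathcal B$ is the rest-frame magnetic field. We leave $g$ arbitrary, as in \cite{DH}; the anyon of \cite{CNP} has $g=2$. Adding the field Lagrangian $\frac1{4\pi}\int(E^2-c^2B^2)$ gives
\begin{gather}
\nabla\cdot\vv E=2\pi\rho,\qquad \dot B=-\nabla\times\vv E,\qquad
\dot{\vv E}=c^2\tilde\nabla B-2\pi\vv j,\label{Max}\\
\rho_b=e_b\varphi_b-\frac{\mu_b}{c^2}\,\tv u_b\cdot\nabla\varphi_b,\qquad
\vv j_b=e_b\dot{\vv x}_b\varphi_b+\mu_b\tilde\nabla\varphi_b+\frac{\mu_b}{c^2}\,\partial_t(\tv u_b\varphi_b),\label{src}
\end{gather}
where $\varphi_b=\varphi(\vv r-\vv x_b)$, and $\rho,\vv j$ are the sums over $b=1,\dots,N$. The particle equations are
\begin{equation}
\dot{\vv x}=\vv u'-\Theta\dot{\tv p},\qquad
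(1-e\Theta\bar B)\,\dot{\vv p}=e(\bar{\vv E}+\tv u'\bar B)+\mu\nabla\mathcal B,\qquad
\vv u'=\vv u-\mu\,\partial_{\vv p}\mathcal B .
\label{eom}
\end{equation}
Momentum derivatives are taken at fixed $\vv x$ unless we say otherwise. We write $z_b=(\vv x_b,\vv p_b)$ and $z=(z_1,\dots,z_N)$.

The field of a uniformly moving anyon is built from two kernels,
\begin{equation}
G_{\vv u}(\vv R)=-\gamma\ln R_{\vv u},\qquad
\vv a_{\vv u}(\vv R)=-\frac{\gamma\tv R}{R_{\vv u}^2},\qquad
R_{\vv u}^2=R^2+\frac{\gamma^2}{c^2}(\vv u\cdot\vv R)^2 .
\label{ker}
\end{equation}
Rescaling the axis along $\vv u$ shows that $[c^{-2}(\vv u\cdot\nabla)^2-\nabla^2]G_{\vv u}=2\pi\delta(\vv R)$, and differentiation gives $\nabla G_{\vv u}-c^{-2}\vv u(\vv u\cdot\nabla)G_{\vv u}=-\tv a_{\vv u}$. At rest $\vv a_0=\nabla\theta$, with $\theta$ the polar angle of $\vv R$. This is the Chern-Simons potential, with curl $2\pi\delta(\vv R)$. Two further identities will let us keep all orders in the velocity:
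\begin{equation}
\partial_{\vv u}G_{\vv u}=\nabla\Psi_{\vv u},\quad
\Psi_{\vv u}=\frac{\gamma^2}{c^2}(\vv u\cdot\vv R)\,G_{\vv u};\qquad\qquad
\vv a_{\vv u}=\vv a_0+\nabla\omega_{\vv u}.
\label{id}
\end{equation}
The first follows from $\partial_{\vv u}\gamma=\gamma^3\vv u/c^2$ and $\partial_{\vv u}R_{\vv u}^2=c^{-2}\gamma^2(\vv u\cdot\vv R)\nabla R_{\vv u}^2$. For the second, note that $\vv a_{\vv u}=(\gamma R^2/R_{\vv u}^2)\nabla\theta$, where the prefactor depends only on $\theta$ and has angular mean one. We take for $\omega_{\vv u}(\theta)$ the periodic primitive of $\gamma R^2/R_{\vv u}^2-1$ with mean zero.

A star will mark a quantity computed as if every anyon were moving freely through its present state. Starred quantities are thus functions of $z$. In the Lorenz gauge $\phi^*=\sum_bG_{\vv u_b}*\rho_b$ and $\vv A^*=c^{-2}\sum_bG_{\vv u_b}*\vv j_b^*$. The contribution of one anyon, with $\vv R=\vv r-\vv x$, is
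\begin{equation}
\begin{aligned}
\phi^*&=\varphi*\big[eG_{\vv u}+c^{-2}\mu\,\vv u\cdot\vv a_{\vv u}\big],&
\vv A^*&=c^{-2}\varphi*\big[e\vv uG_{\vv u}+\mu\,\vv a_{\vv u}\big],\\
\vv E^*&=\varphi*\big[e\tv a_{\vv u}-2\pi c^{-2}\mu\,\tv u\,\delta\big],&
B^*&=c^{-2}\varphi*\big[-e\,\vv u\cdot\vv a_{\vv u}+2\pi\mu\,\delta\big].
\end{aligned}
\label{star}
\end{equation}

Because the planar field remembers the past, we must say how the system is prepared. For $t\le-1$ the anyons follow an arbitrary free motion $z^0(t)$ and carry the fields (\ref{star}). The forces are then turned on by multiplying the fields in (\ref{eom}) by a smooth function $\chi(t)$, equal to $0$ for $t\le-1$ and to $1$ for $t\ge0$. Maxwell's equations hold throughout, so for $t\ge0$ we have an exact solution of the isolated system. A superscript $0$ on fields and sources refers to the free motion, continued to all times.

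To count orders we put
\begin{equation}
(e_b,\mu_b)=\lambda(\hat e_b,\hat\mu_b),\qquad 0<\lambda\le1,\quad c\ge1,\qquad
\eps=\lambda^2/c^2,\qquad \ell=1+\ln c .
\end{equation}
We fix $\hat e_b,\hat\mu_b,m_b,s_b,\varphi,\chi$, the state at $t=-1$ and a final time $T$. Only $\eps$, which is proportional to $e^2/mc^2$, is assumed small. The Darwin regime is $\lambda=1$, $c\to\infty$. At fixed $c$ and small $\lambda$, the speeds may be any given fraction of $c$. We call a quantity $O(\eta)$ if it and each of its derivatives in $t$, $\vv r$ and the phase-space variables are bounded by $C\eta$, on bounded sets with $t\le T$. Constants $C$ never depend on $\lambda$ or $c$. Note that $\eps\ell\le1$.

The first step is to show that, for small $\eps$, the solution exists up to time $T$ and satisfies
\begin{equation}
z-z^0=O(\lambda^2),\qquad \dot{\vv x}_b-\vv u_b=O(\eps).
\label{ap}
\end{equation}
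Let $F=(\vv E,cB)$. By (\ref{star}), $F^0=O(\lambda)$ uniformly in space. The difference $F-F^0$ vanishes for $t\le-1$ and evolves under the free Maxwell group, which is unitary in $L^2$, with source $-2\pi(\vv j-\vv j^0)$. By (\ref{src}), $\vv j=\lambda[S_1(z)\dot z+S_2(z)]$, where the $L^2$-valued functions $S_i$ and all their derivatives are bounded uniformly in $z$ and $c$. Picard iteration therefore gives a unique local solution. It continues as long as $z$ and $\|F-F^0\|_2$ stay bounded and $|\chi e\Theta\bar B|\le\frac12$. It is smooth: if $z$ is $C^{n+1}$, then Duhamel's formula and the smoothness of $\varphi$ make $F-F^0$ of class $C^{n+1}$, and (\ref{eom}) makes $z$ of class $C^{n+2}$. Unitarity gives
\begin{equation}
\nu_n(t)\equiv\lambda^{-1}\|\partial_t^n(F-F^0)\|_2\le\frac{2\pi}{\lambda}\int_{-1}^t\|\partial_t^n(\vv j-\vv j^0)\|_2\,dt' .
\label{en}
\end{equation}

The smeared field $\bar F$ and its gradient are bounded by $C\lambda(1+\nu_0)$. As long as $\eps(1+\nu_0)$ is below a small constant, we have $|\chi e\Theta\bar B|\le\frac12$ and $|\vv u'|\le2c$. Then (\ref{eom}) gives $|\dot{\vv p}|\le C\lambda^2(1+\nu_0)$ and $|\dot{\vv x}-\vv u|\le C\eps(1+\nu_0)$. Also $|\partial\vv u/\partial\vv p|\le1/m$ and $\|\vv j-\vv j^0\|_2\le C\lambda(|z-z^0|+|\dot z-\dot z^0|)$. Hence
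\[
\nu_0+|z-z^0|\le C\int_{-1}^t\big(\lambda^2+\nu_0+|z-z^0|\big)\,dt' .
\]
By Gronwall's lemma the left side is at most $C\lambda^2$. For small $\eps$ the condition on $\eps(1+\nu_0)$ therefore never fails, and $|\dot z-\dot z^0|\le C\lambda^2$.

Suppose now, for some $n\ge1$, that $\nu_0,\dots,\nu_{n-1}$ and the derivatives of $z-z^0$ up to order $n$ are bounded by $C\lambda^2$. Differentiating (\ref{eom}) $n$ times gives $|\partial_t^{n+1}z|\le C\lambda^2(1+\nu_n)$, while (\ref{en}) gives $\nu_n\le C\int_{-1}^t(\lambda^2+|\partial_t^{n+1}z|)\,dt'$. Gronwall's lemma bounds both by $C\lambda^2$. By induction the first half of (\ref{ap}) holds, and the second half then follows from (\ref{eom}).

The second step is to expand the retarded potentials. The sources $f=\rho-\rho^0$ and $f=\vv j-\vv j^0$ are $O(\lambda^3)$, are supported in a fixed disc, and vanish for $t\le-1$. The planar Green function gives $\phi=\phi^0+\mathcal G(\rho-\rho^0)$ and $\vv A=\vv A^0+c^{-2}\mathcal G(\vv j-\vv j^0)$, where
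\begin{equation}
\mathcal Gf(\vv r,t)=\int d^2r'\,I_{f(\vv r',\cdot)}\big(|\vv r-\vv r'|/c\big),\qquad
I_h(\xi)=\int_0^\infty h(t-\xi\cosh\eta)\,d\eta .
\end{equation}
Integration by parts gives $I_h=\int_\xi^\infty\operatorname{arcosh}(\tau/\xi)\,\dot h(t-\tau)\,d\tau$. We compare this with
\[
I_h^{\rm log}(\xi)=\int_0^\infty\ln(2\tau/\xi)\,\dot h(t-\tau)\,d\tau .
\]
The function $\operatorname{arcosh}y$, extended by zero to $y<1$, differs from $\ln2y$ by a function integrable on $(0,\infty)$. Thus $I_h-I_h^{\rm log}\to0$ as $\xi\to0$. An integration by parts in $\eta$ shows that $\xi^{-1}\partial_\xi(\xi\partial_\xi I_h)=I_{\ddot h}$. The homogeneous solutions of this equation are spanned by $1$ and $\ln\xi$, and $I_h^{\rm log}$ is one of them. Therefore
\begin{equation}
I_h(\xi)=I^{\rm log}_h(\xi)+\int_0^\xi\xi'\ln(\xi/\xi')\,I_{\ddot h}(\xi')\,d\xi' .
\end{equation}
We insert this formula into itself and use $|I_h|\le C(1+|\ln\xi|)\sup|h|$. The result is $I_h=I_h^{\rm log}+\frac14\xi^2(I^{\rm log}_{\ddot h}+\ddot h)$, with a remainder bounded by $C\xi^4(1+|\ln\xi|)\sup|\partial_t^4h|$. Define
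\[
\Lambda h=\int_0^\infty\ln(2c\tau)\,\dot h(t-\tau)\,d\tau,\qquad K(\vv R)=\tfrac14R^2(1-\ln R).
\]
Since all derivatives can be moved onto $f$, we have shown that
\begin{equation}
\mathcal Gf=G_0*f+\Lambda\!\int\! f\,d^2r+\frac1{c^2}\Big[K*\ddot f+\tfrac14R^2*\Lambda\ddot f\Big]+O(\lambda^3\ell/c^4).
\label{exp}
\end{equation}

The starred potentials have a matching expansion. With $\vv n=\vv R/R$, the $c^{-2}$ term of $G_{\vv u}$ has the coefficient
\begin{equation}
-\tfrac12\big[u^2\ln R+(\vv n\cdot\vv u)^2\big]=(\vv u\cdot\nabla)^2K-\tfrac14u^2 .
\label{G2}
\end{equation}
From now on we drop from $\phi$ all terms independent of $\vv r$, which are pure gauge. Then $\phi^*=G_0*\rho+c^{-2}K*\ddot\rho^{\,*}$ and $\vv A^*=c^{-2}G_0*\vv j^*$, where $\ddot\rho^{\,*}=\sum_b(\vv u_b\cdot\nabla)^2\rho_b$, up to smooth functions of $z$ that are $O(\lambda/c^4)$. These remainders contain all higher orders in the velocity, and we do not discard them. By (\ref{ap}), their values at $z^0$ and at $z$ differ only by $O(\lambda^3/c^4)$.

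Let $\vv d=\int\vv r\rho\,d^2r=\sum_b(e_b\vv x_b+\mu_b\tv u_b/c^2)$ be the dipole moment. Adding (\ref{exp}) to $\phi^0$ and $\vv A^0$, and using $\int(\rho-\rho^0)=0$ and $\int\vv j=\dot{\vv d}$, we obtain
\begin{align*}
\phi&=\phi^*+c^{-2}K*(\ddot\rho-\ddot\rho^{\,*})-\tfrac12c^{-2}\,\vv r\cdot\Lambda\ddot{\vv d}+O(\lambda^3\ell/c^4),\\
\vv A&=\vv A^*+c^{-2}G_0*(\vv j-\vv j^*)+c^{-2}\Lambda(\dot{\vv d}-\dot{\vv d}^0)+O(\lambda^3\ell/c^4).
\end{align*}
By (\ref{src}) and (\ref{ap}), the relations
\begin{equation}
\vv j=\vv j^*,\qquad \ddot\rho-\ddot\rho^{\,*}=-\sum_be_b\dot{\vv u}_b\cdot\nabla\varphi_b,\qquad
\ddot{\vv d}=\sum_be_b\dot{\vv u}_b=\sum_b\frac{e_b}{m_b}\dot{\vv p}_b
\label{dd}
\end{equation}
hold up to $O(\lambda\eps)$. We insert them, use $\nabla K=\frac14\vv R(1-2\ln R)$, and move the uniform $\Lambda$ term of $\vv A$ into $\phi$ by a gauge transformation. Up to $O(\lambda^3\ell/c^4)$ the exact potentials become
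\begin{gather}
\phi=\phi^*+\sum_b\frac{e_b}{2c^2}\,\varphi_b*\big[(\dot{\vv u}_b\cdot\vv R)\ln R\big]-\vv r\cdot\vv M(t),\qquad \vv A=\vv A^*,\label{pot}\\
\vv M(t)=-\frac1{2c^2}\int_0^\infty\Big[\ln(2c\tau)-\frac12\Big]\,\dddot{\vv d}(t-\tau)\,d\tau .\label{M}
\end{gather}
All dependence on the past sits in the uniform electric field $\vv M=O(\lambda^3\ell/c^2)$.

The third step is to find canonical variables. Take $t\ge0$ and consider anyon $a$, whose label we suppress where possible. In its equations of motion the potentials, including its own, may be regarded as given functions of $\vv r$ and $t$. A change of $O(\eps^2\ell)$ in the one-form $L\,dt$ changes these equations by $O(\eps^2\ell)$, since $\dot z$ is bounded. We may therefore use (\ref{pot}). We may also replace $\mathcal B$ by $\mathcal B^*$, because $B-B^*$ and $(\vv E-\vv E^*)/c^2$ are $O(\lambda^3\ell/c^4)$. Both $e\bar{\vv A}^*$ and $\mu\mathcal B^*$ are $O(\eps)$. Put
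\begin{equation}
\vv p'=\vv p+e\bar{\vv A}^*,\qquad \vv q'=\vv q-\vv k,\qquad
k^i=e\bar{\vv A}^*\cdot\Big(\frac{\partial\vv x}{\partial p^i}\Big)_{\vv q}=O(\eps/c^2).
\label{T1}
\end{equation}
Then, identically,
\[
\vv p\cdot d\vv q+e\bar{\vv A}^*\cdot d\vv x=\vv p'\cdot d\vv q'+d(\vv p\cdot\vv k)+e\bar{\vv A}^*\cdot d\vv k ,
\]
and the last term is $O(\eps^2)$. The position $\vv x'$ formed from $\vv q',\vv p'$ by (\ref{free}) differs from $\vv x$ by $O(\eps/c^2)$. Since $e\bar\phi=O(\lambda^2)$, evaluating it at $\vv x'$ costs $O(\eps^2)$. Up to $O(\eps^2\ell)$, the primed variables thus obey Hamilton's equations with the brackets (\ref{br}) and the Hamiltonian $m\gamma c^2+e(\bar\phi-\vv u\cdot\bar{\vv A}^*)-\mu\mathcal B^*$.

To write this out, let $\langle\cdot\rangle$ denote convolution in $\vv R$ with $\varphi*\varphi$, and set
\[
\vv R=\vv x_a-\vv x_b,\quad \vv w=\vv u_a-\vv u_b,\quad
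\kappa=1-\frac{\vv u_a\cdot\vv u_b}{c^2},\quad \beta_{ab}=\frac{e_a\mu_b+e_b\mu_a}{c^2}.
\]
By (\ref{star}) and (\ref{pot}), the Hamiltonian of anyon $a$ is
\begin{gather}
h_a=m_a\gamma_ac^2+\sum_b\Big\langle W_{ab}+\frac{e_ae_b}{2c^2}(\dot{\vv u}_b\cdot\vv R)\ln R\Big\rangle-e_a\vv x_a\cdot\vv M,\label{ha}\\
W_{ab}=e_ae_b\,\kappa\,G_{\vv u_b}-\beta_{ab}\,\vv w\cdot\vv a_{\vv u_b}-\frac{2\pi\mu_a\mu_b}{c^2}\,\kappa\,\delta(\vv R).
\end{gather}
In each pair term the first argument is the variable $z_a'$ and the second is the given function $z_b(t)$. This applies also when $b=a$.

The $h_a$ do not yet come from a single Hamiltonian, since $W_{ab}\ne W_{ba}$ and accelerations appear. One transformation removes both defects. By (\ref{id}), $G_{\vv u_a}-G_{\vv u_b}=\vv w\cdot\nabla\int_0^1\Psi_{\vv u_b+\tau\vv w}\,d\tau$. Moreover $w^2\ln R+(\vv n\cdot\vv w)^2=\vv w\cdot\nabla[(\vv w\cdot\vv R)\ln R]$. Hence $W_{ab}=V_{ab}+\vv w\cdot\nabla\Gamma_{ab}$ exactly, where
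\begin{align}
V_{ab}={}&e_ae_b\Big[\frac\kappa2\big(G_{\vv u_a}+G_{\vv u_b}\big)+\frac{w^2\ln R+(\vv n\cdot\vv w)^2}{4c^2}\Big]
-\beta_{ab}\,\vv w\cdot\vv a_0-\frac{2\pi\mu_a\mu_b}{c^2}\,\kappa\,\delta(\vv R),\label{V}\\
\Gamma_{ab}={}&-e_ae_b\Big[\frac\kappa2\int_0^1\Psi_{\vv u_b+\tau\vv w}\,d\tau+\frac{(\vv w\cdot\vv R)\ln R}{4c^2}\Big]-\beta_{ab}\,\omega_{\vv u_b}.
\end{align}
The potential $V_{ab}$ is symmetric under exchange of the two anyons. The leading term of $\Psi_{\vv u}$ is $-c^{-2}(\vv u\cdot\vv R)\ln R$, and $\omega_{\vv u}$ is of order $c^{-2}$. Thus
\begin{equation}
\langle\Gamma_{ab}\rangle=\frac{e_ae_b}{2c^2}\big\langle(\vv u_b\cdot\vv R)\ln R\big\rangle+O(\eps/c^2).
\label{Glead}
\end{equation}
With $\Gamma_a=\sum_b\langle\Gamma_{ab}\rangle=O(\eps)$, and with the bracket acting on the first argument only, define
\begin{equation}
Z_a=(\vv X_a,\vv P_a)=z_a'-\{z_a',\Gamma_a\}.
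\label{T2}
\end{equation}
Let $\dot\Gamma_a=\partial_t\Gamma_a+\{\Gamma_a,h_a\}$. By the Jacobi identity, the derivative of $\{z_a',\Gamma_a\}$ along the flow of $h_a$ is $\{\{z_a',h_a\},\Gamma_a\}+\{z_a',\dot\Gamma_a\}$. In $\dot Z_a$, the first of these terms shifts the argument of $\{z_a',h_a\}$ from $z_a'$ to $Z_a$, up to $O(\eps^2)$. So $Z_a$ moves with the Hamiltonian $h_a-\dot\Gamma_a$, up to $O(\eps^2\ell)$.

It remains to evaluate $\dot\Gamma_a$. The interaction $U=h_a-m_a\gamma_ac^2$ has $\nabla U=O(\lambda^2)$ and $\partial_{\vv p}U=O(\eps)$, while (\ref{Glead}) gives $\partial_{\vv p}\Gamma_a=O(\eps/c^2)$. Since $\Theta=O(c^{-2})$, it follows that $\{\Gamma_a,U\}=O(\eps^2)$. Using (\ref{ap}) and (\ref{Glead}) for $\partial_t\Gamma_a$, we find
\[
\dot\Gamma_a=\sum_b\Big\langle\vv w\cdot\nabla\Gamma_{ab}+\frac{e_ae_b}{2c^2}(\dot{\vv u}_b\cdot\vv R)\ln R\Big\rangle+O(\eps^2).
\]
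Subtracting this from (\ref{ha}) cancels the accelerations and turns $W_{ab}$ into $V_{ab}$.

Finally, (\ref{T1}), (\ref{Glead}) and (\ref{T2}) show that $Z$ is a function of the instantaneous state $z$, with
\begin{equation}
\vv X_b-\vv x_b=O(\eps/c^2),\qquad \vv P_b-\vv p_b=O(\eps).
\end{equation}
The position derivatives of $\langle V_{ab}\rangle$ are $O(\lambda^2)$ and its momentum derivatives are $O(\eps)$. Replacing $z_b$ by $Z_b$ in the second argument therefore costs $O(\eps^2)$. By the symmetry of $V_{ab}$, the $N$ equations now derive from one function,
\begin{equation}
\boxed{\;H=\sum_a\sqrt{m_a^2c^4+c^2P_a^2}+\frac12\sum_{a,b}\langle V_{ab}\rangle\;}
\label{H}
\end{equation}
Here $V_{ab}$ is given by (\ref{V}), with $\vv u_a=\vv u(\vv P_a)$ and $\vv R=\vv X_a-\vv X_b$. In terms of canonical pairs $\vv Q_a,\vv P_a$ one has $\vv X_a=\vv Q_a-\sigma_a\tv P_a$. The terms $a=b$ are finite self-energies. We have proved our main result.

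\emph{For every $T$ there is an $\eps_0>0$ such that, whenever $0<\lambda\le1$, $c\ge1$ and $\eps\le\eps_0$, the prepared solution of (\ref{Max})--(\ref{eom}) exists up to time $T$. For $0\le t\le T$ the variables defined by (\ref{T1}) and (\ref{T2}) satisfy}
\begin{equation}
\dot Z=\Big\{Z,\;H-\vv M(t)\cdot\sum_ae_a\vv X_a\Big\}+O(\eps^2\ell).
\label{main}
\end{equation}

We next determine when the memory force matters. Let $\vv F_{ab}=e_ae_b\langle\vv R/R^2\rangle=-\vv F_{ba}$ be the Coulomb force. By (\ref{eom}) and (\ref{pot}), $\dot{\vv p}_a=\chi\sum_b\vv F_{ab}+O(\eps\ell)$ for all $t\le T$. Then (\ref{dd}) gives
\begin{equation}
\ddot{\vv d}=\chi\,\vv D+O(\lambda\eps\ell),\qquad
\vv D=\sum_{a<b}\Big(\frac{e_a}{m_a}-\frac{e_b}{m_b}\Big)\vv F_{ab}.
\label{D}
\end{equation}
If the ratios $e_a/m_a$ agree, then $\vv D=0$ and (\ref{M}) gives $e_a\vv M=O(\eps^2\ell^2)$. Gronwall's lemma applied to (\ref{main}) yields the following statement. \emph{For equal charge-to-mass ratios, and in particular for identical anyons, $Z(t)$ stays within $C\eps^2\ell^2$ of the orbit of $H$ through $Z(0)$, for $0\le t\le T$.} In the Darwin regime this error is of order $c^{-4}\ln^2c$, whatever the size of the charges.

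\emph{If the charges are nonzero and their ratios to the masses are not all equal, no instantaneous Darwin dynamics exists.} By this we mean that, for $\lambda=1$ and $c\to\infty$, no law
\[
\dot z=Y_0(z)+c^{-2}\,[\,Y_1(z)\ln c+Y_2(z)\,]+o(c^{-2})
\]
with smooth $Y_i$ holds at $t\ge0$ for all preparations. To prove it, note that the motion differs by $O(\ell/c^2)$ from the Newtonian motion with forces $\chi\vv F_{ab}$. By (\ref{M}) and (\ref{D}),
\[
-2c^2\vv M(0)=\big(\ln2c-\tfrac12\big)\vv D(0)+\int_0^1\ln\tau\;\frac{d(\chi\vv D)}{dt}(-\tau)\,d\tau+o(1),
\]
evaluated on that Newtonian motion. All other terms of (\ref{main}), rewritten in $z$, have the form of the supposed law. The last integral would therefore have to depend on the state at $t=0$ alone. Choose a state with $\vv D(0)\ne0$, by placing two anyons with unequal ratios close together without overlap and the others far away. Replace $\chi(t)$ by $\chi(t/\eta)$ with $0<\eta\le1$, and find the incoming data by running Newton's equations backwards from this state. The integrand now vanishes for $\tau>\eta$, and $|d(\chi\vv D)/dt|\le C/\eta$. The integral equals $\vv D(0)\ln\eta$ plus a term bounded in $\eta$. It thus depends on $\eta$, which is a contradiction.

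To compare with \cite{BG}, take identical anyons and expand (\ref{H}) in $1/c$ using (\ref{G2}). The shift from $\vv X$ to $\vv Q$ in the Coulomb energy produces the term $(e^2s/2mc^2)\,\vv w\cdot\vv a_0$, which combines with $-\beta_{ab}\,\vv w\cdot\vv a_0$. Apart from the rest energy and terms of order $c^{-4}$,
\begin{align}
H={}&\sum_a\Big[\frac1{2m}\Big(\vv P_a-\alpha_0\sum_{b\ne a}\langle\vv a_0\rangle\Big)^2-\frac{P_a^4}{8m^3c^2}\Big]\nonumber\\
&+\frac12\sum_{a,b}\Big\langle-e^2\ln R+\frac{e^2}{2m^2c^2}\big[\vv P_a\cdot\vv P_b\ln R-(\vv n\cdot\vv P_a)(\vv n\cdot\vv P_b)\big]-\frac{2\pi\mu^2}{c^2}\delta(\vv R)\Big\rangle,
\label{HD}
\end{align}
where now $\vv R=\vv Q_a-\vv Q_b$ and
\begin{equation}
\alpha_0=\Big(g-\frac12\Big)\frac{e^2s}{mc^2}.
\end{equation}
The first line has the Chern-Simons form used for the anyon gas \cite{CWWH}. The coupling found in \cite{BG} is, in modulus, the $g=0$ value of $\alpha_0$. For $g=2$ the coupling is three times the $g=0$ value and opposite in sign. There is no term linear in $v/c$, so the logarithmic correction to the gauge potential, which descends from such a term in \cite{BG,G2}, is absent. The dipole-dipole interaction is the last term of (\ref{V}). It is a contact term at every velocity.

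The Lagrangian follows at once. The momentum-dependent part of the interaction in (\ref{H}) is $O(\eps)$, and the Legendre transform is stationary in the momenta. We may therefore evaluate it at the free momenta $\vv P_a=m_a\dot{\vv Q}_a(1-\dot Q_a^2/c^2)^{-1/2}$, which gives
\begin{equation}
L_{\rm eff}=-\sum_am_ac^2\sqrt{1-\dot Q_a^2/c^2}-\frac12\sum_{a,b}\langle V_{ab}\rangle+O(\eps^2).
\end{equation}

We turn to the Chern-Simons coupling at arbitrary speed, which we read off from the left-right asymmetry of scattering. Take two anyons with $\vv P_1=-\vv P_2=(p,0)$ and orbital angular momentum $J=(\vv Q_1-\vv Q_2)\times\vv P_1$. On the unperturbed orbit, (\ref{free}) gives
\[
R_x=wt,\qquad R_y=-J/p+(\sigma_1+\sigma_2)\,p .
\]
The same displacement of the impact parameter is familiar from spinning bodies in gravity \cite{Vi}. To first order in the interaction, $H$ gives the deflection angle $\vartheta=-p^{-1}\int dt\,\partial_y\langle V_{12}\rangle$. For $\vv u$ along the $x$ axis,
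\[
\int dR_x\,\partial_yG_{\vv u}=\int dR_x\,(\vv a_0)_x=-\pi\operatorname{sgn}R_y .
\]
The term $\vv w\cdot\nabla[(\vv w\cdot\vv R)\ln R]$ does not contribute, because $\partial_y(R_x\ln R)\to0$ at both ends. With the relativistic relative speed $v=w/\kappa$, we obtain
\begin{equation}
p\,\vartheta(J)=\Big\langle\frac{\pi e_1e_2}{v}\operatorname{sgn}R_y-2\pi\beta_{12}\,\delta(R_y)+\frac{2\pi\mu_1\mu_2}{c^2v}\,\delta'(R_y)\Big\rangle .
\label{defl}
\end{equation}
For spinless charges with an added Chern-Simons potential $\alpha\vv a_0$, the same calculation gives $\int_{-J_0}^{J_0}\vartheta\,dJ=-2\pi\alpha$ for all large $J_0$. We take this sum rule as the definition of $\alpha$. Since $\varphi*\varphi$ is even and has unit integral, (\ref{defl}) gives
\begin{equation}
\alpha=\frac{e_1\mu_2+e_2\mu_1}{c^2}-\frac{e_1e_2\,p}{v}\,(\sigma_1+\sigma_2).
\end{equation}
This is independent of the form factor, and exactly linear in the spins and moments. For identical anyons $p/v=m(2\gamma^2-1)/2\gamma$, where $\gamma$ is the Lorentz factor of either anyon in the centre-of-mass frame. Hence
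\begin{equation}
\boxed{\;\alpha(\gamma)=\frac{e^2s}{mc^2}\Big[\,g-2+\frac1\gamma+\frac1{\gamma+1}\Big]\;}
\label{alpha}
\end{equation}
At threshold $\alpha=\alpha_0$. The bracket decreases strictly from $g-\frac12$ to $g-2$. \emph{The induced gauge interaction therefore changes sign with energy if and only if $\frac12<g<2$, and then it does so once.} For $g=2$ it keeps its sign, and this is the only value of $g$ for which it vanishes at high energy.

Equation (\ref{alpha}) can be checked against Dirac fermions, which have $s=\frac12$ and $g=2$ in units $\hbar=c=1$. At large $|J|$ the eikonal phase $-\int\vartheta\,dJ$ is $(\pi e^2/vp)\,|J+\Delta|$ plus a constant, with $\Delta=vp\,\alpha/e^2$. Such a shift of $J$ multiplies the small-angle amplitude by $e^{-i\vartheta\Delta}$. Our formula predicts $\Delta=(\gamma-1)(2\gamma+1)/(2\gamma^2-1)$. Now use the spinors $(\sqrt{\gamma+1},\,e^{i\psi}\sqrt{\gamma-1})$, with $\psi$ the direction of the momentum. The direct one-photon amplitude is a real multiple of
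\[
\big[\gamma+1+(\gamma-1)e^{-i\vartheta}\big]^2+4(\gamma^2-1)e^{-i\vartheta}
=4(2\gamma^2-1)-4i\vartheta\,(\gamma-1)(2\gamma+1)+\dots,
\]
which has the predicted phase at every energy.

Some problems remain open. Our estimates are classical, hold on a finite time interval, and use a fixed rigid form factor, which is not Lorentz invariant. The coupling (\ref{alpha}) does not depend on the form factor, but our constants do, and we have not controlled the point limit.

It would also be worthwhile to go to second order in $e^2/mc^2$. The square of the gauge potential in (\ref{HD}), with its three-body part, is of that order and is not fixed by our result. A second-order calculation would show whether Maxwell's theory supplies it, and would give the first memory force that acts on identical anyons.

\end{document}
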